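\documentclass[pre,onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath}

\begin{document}

\title{True long-range anti-phase order from demographic noise in networks of excitatory-inhibitory units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Demographic noise has been proposed to lock excitatory-inhibitory units in anti-phase across arbitrarily large networks. We show that this cannot happen within the linear noise approximation at any fixed distance below the deterministic threshold. We then prove that it does happen for the exact master equation. At fixed patch volume, steep response and fixed large degree, the stationary state on bipartite expanders concentrates on two staggered patterns with exponentially long lifetimes. On vertex-transitive expanders, the low frequency coherence of any two nodes is close to $\pm1$, whatever their distance. The order occurs in an infinite sequence of narrow windows of the coupling, arbitrarily far below threshold, where the rate equations have no patterned steady state.
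\end{abstract}

\maketitle

Neural and genetic circuits coordinate distant sites by combining excitation with inhibition~\cite{wc,gardner}. Their constituents come in finite numbers, and the resulting demographic noise can organize a system whose rate equations predict a featureless equilibrium. Quasi-cycles~\cite{mckane} and stochastic Turing patterns~\cite{butler,biancalani,asslani} are well known examples. They are usually analyzed with the linear noise approximation (LNA)~\cite{vankampen}, which describes Gaussian fluctuations about a stable fixed point.

Zankoc, Fanelli, Ginelli and Livi~\cite{zankoc} introduced a minimal network model of this kind. Applying the LNA to two nodes and to a ring of four, they found that neighbors fluctuate in anti-phase at low frequency when the coupling $D$ approaches its deterministic threshold $D_c$ from below. Supported by simulations, they proposed that such correlations extend over arbitrary distances. Later studies of the model addressed amplification by directed couplings~\cite{amplifier,nicoletti} and the effect of a third species~\cite{dipatti}. To our knowledge, the proposed long-range order has not been established. In other systems, order is known to arise from externally imposed noise~\cite{scheutzow,vdb}. Discreteness can also make a single reactor switch between states~\cite{togashi,mcsweeney}, or save an extended population from extinction~\cite{shnerb}. Symmetry breaking on expanding graphs has been proved for noisy majority rules~\cite{bramson,degaspari}, whose noiseless dynamics is already multistable.

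In this Letter we prove that the model of~\cite{zankoc}, without modification, has true long-range anti-phase order below $D_c$. The result concerns the exact stationary state, with the volume, the rates and the degree all held fixed as the network grows. It does not require proximity to the threshold, since $D/D_c$ can be as small as desired. We also solve the LNA on an arbitrary network and show that it misses the effect. We begin with one patch, continue with the deterministic and Gaussian descriptions of a network, and then state the exact result. All proofs are in the Appendices.

{\bf An isolated patch with a steep response.}
A patch of volume $V$ holds $n_X$ excitators and $n_Y$ inhibitors. We write $n=(n_X,n_Y)$ and $|n|=n_X+n_Y$, and call $e=n_X-n_Y$ the imbalance. In the time unit of the rate equations, each individual dies at rate one. The two species are born at rates $Vf(s_x)$ and $Vf(s_y)$, where $f(s)=1/(1+\exp(-s))$, $s_x=-r(n_Y/V-1/2)$ and $s_y=r(n_X/V-1/2)$. We allow any $V>0$ that is not an even integer, and set
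\begin{equation}
V/2=\ell+\nu,\qquad \ell\in\{0,1,2,\dots\},\quad 0<\nu<1 .
\end{equation}
For $r\to\infty$ the patch becomes a relay. Excitators are born at rate $V$ when $n_Y\le\ell$, and inhibitors when $n_X>\ell$. We denote by $e_0$ the stationary mean imbalance of this relay, which depends on $V$ only.

{\bf Coupled patches: rate equations and Gaussian fluctuations.}
Place a patch on each of the $\Omega$ nodes of a connected undirected network with Laplacian $\Gamma_{ij}=A_{ij}-\kappa_i\delta_{ij}$ and graph distance $d_{ij}$. Following~\cite{zankoc}, add the term $(D/V)\sum_j\Gamma_{ij}e_j$ to both inputs of node $i$. Let $L=-\Gamma$, and let $\mu$ be its largest eigenvalue. The uniform fixed point of the rate equations is linearly stable for~\cite{zankoc}
\begin{equation}
D<D_c=\frac{r+16/r}{2\mu}.
\end{equation}
In Appendix~\ref{app:lna} we show that it is then their only steady state. Put $q=D/D_c\in(0,1)$. On any network the LNA gives
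\begin{equation}
\mathrm{Cov}(e_i,e_j)=\frac V2\left[I+(I-qL/\mu)^{-1}\right]_{ij}.
\label{lnacov}
\end{equation}
On every bipartite network this has the sign $(-1)^{d_{ij}}$, so the alternation found in~\cite{zankoc} is general. Its range, however, is finite. For $r\ge16$ and $d_{ij}\ge2$, the zero frequency coherence of either species between nodes $i$ and $j$ obeys
\begin{equation}
|C^{\rm LNA}_{ij}(0)|\le \frac{4(d_{ij}-1)}{(1-q)^2}\;q^{\,d_{ij}-2}.
\label{lnacoh}
\end{equation}
Long-range order at fixed $q<1$ must therefore come from outside the LNA.

{\bf Long-range order in the exact many patches model.}
Consider a $\kappa$-regular bipartite network, with sides $1$ and $2$. Let $\lambda$ be the largest modulus among the eigenvalues of $A/\kappa$ other than $\pm1$. A small $\lambda$ means that the network is a good expander. Set $\beta=D\kappa/r$. Since $\mu=2\kappa$, we have $D/D_c<4\beta$.

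Let $E_1$ and $E_2$ be the averages of $e_i$ over the two sides. An overbar denotes a time average over a window of length $T$. The covariance of two such averages is the integral of their cross spectrum against the filter $\mathrm{sinc}^2(\omega T/2)$. Their correlation coefficient is thus the coherence used in~\cite{zankoc}, taken over the band of frequencies up to about $1/T$.

Our main result is the following. Here and below, $\epsilon=(\ln m)/m$, and the constants in $O(\cdot)$ depend on $V$ only.

{\it Fix $V>0$, not an even integer. For every sufficiently large integer $m$ there are numbers $\theta$, $\alpha$ and $\beta_m$, with
\begin{equation}
\beta_m=\frac{\nu}{m-\ell+\theta},\qquad \lim_{m\to\infty}\theta=e_0,\qquad \ln\alpha=-m\ln m+O(m),
\label{windows}
\end{equation}
and positive constants $\delta_m$, $c$, $T_m$, depending only on $V$ and $m$, with the following property. If $|\beta-\beta_m|$, $1/r$, $\lambda$ and $1/\Omega$ are all smaller than $\delta_m$, then $D/D_c=O(1/m)$ and the stationary process satisfies (i)--(iii).

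(i) With probability at least $1-\exp(-c\Omega)$ there is a sign $S=\pm1$ such that, at all times $0\le t\le \exp(c\Omega)$,
\begin{equation}
E_1=\theta+\alpha\,[S+O(\epsilon)],\qquad E_2=\theta-\alpha\,[S+O(\epsilon)].
\label{pattern}
\end{equation}

(ii) If the network is vertex-transitive, then for every node $i$
\begin{equation}
\frac1\Omega\sum_j(-1)^{d_{ij}}\,\mathrm{Cov}(e_i,e_j)=\alpha^2\,[1+O(\epsilon)].
\label{lro}
\end{equation}

(iii) If the network is vertex-transitive and $T_m\le T\le \exp(c\Omega)$, then for all nodes $i,j$ and species $Z,Z'\in\{X,Y\}$
\begin{equation}
\mathrm{Corr}\big(\overline{n_{Z_i}},\overline{n_{Z'_j}}\big)=\pm(-1)^{d_{ij}}+O(\epsilon),
\label{coherence}
\end{equation}
with the upper sign for $Z=Z'$ and the lower sign for $Z\ne Z'$.}

The right side of Eq.~(\ref{lro}) stays away from zero as $\Omega\to\infty$, which is long-range order in the usual sense. In the LNA the same quantity is of order $1/\Omega$. Equation~(\ref{coherence}) says that a slow measurement on one node nearly determines the slow measurement on every other node. At the same parameters, Eq.~(\ref{lnacoh}) would bound the coherence by $O(1/m)$ already at distance three.

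The hypotheses can be met for any $D>0$ and all sufficiently large $r$, by an infinite family of vertex-transitive networks of one fixed degree (Appendix~\ref{app:net}). On the infinite tree of that degree the model has at least two stationary states.

The mechanism is as follows. Let $h_i$ be the mean imbalance of the neighbors of node $i$. The inputs read
\begin{equation}
s_{x_i}=\frac rV\Big[\frac V2-n_{Y_i}+\beta(h_i-e_i)\Big],\qquad
s_{y_i}=\frac rV\Big[n_{X_i}-\frac V2+\beta(h_i-e_i)\Big].
\label{inputs}
\end{equation}
At $\beta=\beta_m$ and $h_i=\theta$, the line $s_{y_i}=0$ passes through the lattice point $n^*=(\ell,m)$. This state acts as a gate: a patch that visits it produces inhibitors only if $h_i>\theta$. The rate equations never reach $n^*$, because $m/V>1$, but the noise does. An inhibitor born there almost always dies before it affects any other birth. Opening the gate therefore lowers the mean imbalance by a definite amount $2\alpha$, with unit relaxation time. On an expander, most nodes see the average of the opposite side. The variables $\zeta_{1,2}=(E_{1,2}-\theta)/\alpha$ then have the approximate drift
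\begin{equation}
\dot\zeta_1\simeq-\zeta_1-\mathrm{sgn}\,\zeta_2,\qquad \dot\zeta_2\simeq-\zeta_2-\mathrm{sgn}\,\zeta_1 .
\label{toggle}
\end{equation}
This is a toggle switch~\cite{gardner}, with stable states $\pm(1,-1)$. Appendices~\ref{app:patch} and~\ref{app:net} turn this outline into a proof.

In conclusion, demographic noise can order an arbitrarily large excitatory-inhibitory network in anti-phase, as proposed in~\cite{zankoc}. In the regime found here it does so through rare discrete states, which no Gaussian description retains. The result is one of existence. The amplitude $\alpha$ is very small, although the coherence is close to one, and we do not estimate $\delta_m$. In particular we make no claim for the values $r=50$, $V=20000$ simulated in~\cite{zankoc}. For the rate equations we exclude patterned steady states, but not time dependent solutions of finite amplitude. Even integer volumes and finite dimensional lattices remain open.

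\appendix

\section{A single patch with gates}
\label{app:patch}

Throughout, $m$ is large, and $C,\gamma>0$ denote constants that depend on $V$ only. All birth rates are at most $V$. Each process considered can therefore be obtained by discarding individuals from independent immigration-death processes with birth rate $V$. In a stationary state, the counts are bounded by independent stationary processes with Poisson marginals of mean $V$. We call this the Poisson bound. It also shows that the finite network, which is irreducible, has a unique stationary state.

\subsection{The reference chain}

Let $m'=m+\lceil 2e_0\rceil$, $n^*=(\ell,m)$ and $n^\dagger=(m',\ell)$. The reference chain has unit death rate per individual and birth rates
\begin{equation}
b_X=V\,\mathbf 1\{n_Y<\ell,\ \text{or}\ n_Y=\ell\ \text{and}\ n_X<m'\},\qquad
b_Y=V\,\mathbf 1\{n_X>\ell,\ \text{or}\ n_X=\ell\ \text{and}\ n_Y>m\}.
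\end{equation}
Call its generator $Q$. The empty state is accessible from everywhere, so there is a unique stationary law $\pi$, and $\pi(n_Z)=\pi(b_Z)$. Put $g_*=V\mathbf 1_{n^*}$ and $g_\dagger=V\mathbf 1_{n^\dagger}$, and define
\begin{equation}
2\alpha=\pi(g_*),\qquad 2\alpha'=\pi(g_\dagger),\qquad \theta=\pi(e)-\alpha .
\end{equation}
Then $\beta_m$ is defined by Eq.~(\ref{windows}).

The Poisson bound gives $\pi(n^*)\le V^m/m!$ and $\pi(0,0)\ge \exp(-2V)$. Consider the path $(0,0)\to(\ell+1,0)\to(\ell+1,m)\to n^*$. It has $m+\ell+2$ steps, each of rate at least $\min(V,1)$, and its states have exit rate at most $m+C$. By the balance equations, $\pi$ loses at most a factor $(m+C)/\min(V,1)$ at each step. Hence $\ln\alpha=-m\ln m+O(m)$.

We call a state far if $|n|\ge2m$. For a Poisson variable $P$ of mean $2V$,
\begin{equation}
\big\langle(1+P)\mathbf 1\{P\ge2m\}\big\rangle=\exp[-2m\ln m+O(m)]\le\alpha/m^2 .
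\label{far}
\end{equation}

\subsection{Response to one extra individual}

We have $Q|n|\le2V-|n|$. Moreover, the chain started at $n$ is empty at time one with probability at least $\exp(-2V)(1-\exp(-1))^{|n|}$. By Harris' theorem~\cite{hairer}, such a drift condition and such a minorization imply exponential convergence in the norm weighted by $1+|n|$, with constants determined by these two bounds. Thus, uniformly in $m$,
\begin{equation}
|\mathrm e^{tQ}g(n)-\pi(g)|\le C(1+|n|)\,\mathrm e^{-\gamma t}\qquad\text{whenever } |g|\le V .
\label{harris}
\end{equation}
Let $\nabla_Zg(n)=g(n+1_Z)-g(n)$, where $1_Z$ adds one individual of species $Z$, and set
\[
K_Zg(n)=\int_0^\infty|\nabla_Z\mathrm e^{tQ}g(n)|\,dt .
\]
The integrand is at most $2V$, so Eq.~(\ref{harris}) gives $K_Zg(n)\le C\ln(2+|n|)$. From now on $g$ is one of $b_X,b_Y,g_*,g_\dagger$. We claim that
\begin{equation}
K_Yg(\ell,k)=O(\epsilon)\quad(k\ge m),\qquad K_Xg(k,\ell)=O(\epsilon)\quad(k\ge m').
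\label{kernel}
\end{equation}

To prove this we follow the extra individual until it dies, as in the generator approach to Poisson approximation~\cite{barbour}. For $u=\mathrm e^{tQ}g$, taking a difference of $\partial_tu=Qu$ gives
\[
\partial_t\nabla_Zu(n)=(Q-1)\nabla_Zu(n)+\sum_{Z'}\nabla_Zb_{Z'}(n)\,\nabla_{Z'}u(n+1_Z).
\]
Let $\mathcal S_Z$ be the set where $\nabla_Z$ of at least one of the four functions is nonzero. Solving by variation of constants and integrating over time, we obtain
\begin{equation}
K_Zg(n)\le C\int_0^\infty \mathrm e^{-t}\,\big\langle\mathbf 1\{n(t)\in\mathcal S_Z\}\ln(2+|n(t)|)\big\rangle_n\,dt ,
\label{grad}
\end{equation}
where the average refers to the reference chain started at $n$.

Take $Z=Y$ and $n=(\ell,k)$. On $\mathcal S_Y$ we have $n_Y\in\{\ell-1,\ell,m-1,m\}$, so the logarithm is at most $\ln(2+m)+n_X/m$. The second term contributes $O(1/m)$, because $\langle n_X(t)\rangle\le V$. It remains to show that the discounted time spent at these four levels is $O(1/m)$.

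For $l\in\{m-1,m\}$, apply Dynkin's formula with discount $\mathrm e^{-t}$ to $\mathbf 1\{n_Y\ge l\}$. Since $Q\mathbf 1\{n_Y\ge l\}\le V-l\,\mathbf 1\{n_Y=l\}$, the discounted time at level $l$ is at most $(1+V)/l$. For the low levels, note that $n_Y(t)$ is at least the number of survivors among the $k$ initial inhibitors. With $p=\mathrm e^{-t}$, the discounted time spent in $\{n_Y\le\ell\}$ is therefore at most
\[
\int_0^1\mathrm{Prob}\,[\mathrm{Bin}(k,p)\le\ell]\,dp=\frac{\ell+1}{k+1}.
\]
This proves the first half of Eq.~(\ref{kernel}). The second half follows by exchanging the species and replacing $m$ with $m'$.

The function $\phi_g=\int_0^\infty[\mathrm e^{tQ}g-\pi(g)]\,dt$ solves $Q\phi_g=\pi(g)-g$, and $|\nabla_Z\phi_g|\le K_Zg$. For the excitators we need a sharper estimate. With $\phi=\phi_{b_X}$, this equation at the state $(\ell,m+1)$ reads
\[
V\nabla_Y\phi(\ell,m+1)-(m+1)\nabla_Y\phi(n^*)-\ell\,\nabla_X\phi(\ell-1,m+1)=\pi(n_X).
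\]
The first term is $O(\epsilon)$ by Eq.~(\ref{kernel}). The third vanishes if $\ell=0$, and is otherwise $O(\epsilon)$ by Eq.~(\ref{grad}). Indeed, from $(\ell-1,m+1)$ there are no births until $n_Y=\ell$. Before that time the chain is in $\mathcal S_X$ only while $n_Y\ge m$, which lasts at most $2/m$ on average. The rest of the integral starts from a state with $|n|\le2\ell$ and carries a discount factor of mean $(\ell+1)/(m+2)$. Since $\pi(n_X)\ge V\exp(-2V)$, we conclude that
\begin{equation}
\nabla_Y\phi_{b_X}(n^*)=-\frac{\pi(n_X)}m\,[1+O(\epsilon)].
\label{xresp}
\end{equation}

\subsection{Comparison with the isolated relay}

Let $Q_0$ and $\pi_0$ be the generator and stationary law of the relay of the main text. Compared with $Q$, it has extra $X$ births at $(k,\ell)$ for $k\ge m'$, and lacks $Y$ births at $(\ell,k)$ for $k>m$. Let $w$ be $V$ times the $\pi_0$-probability of these two half lines. By Eq.~(\ref{kernel}),
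\[
\pi_0(g)-\pi(g)=\int_0^\infty\pi_0\big[(Q_0-Q)\mathrm e^{tQ}g\big]\,dt=O(\epsilon w).
\]
Since $e_0=\pi_0(b_X-b_Y)+w$, we get $e_0-\pi(e)=w[1+O(\epsilon)]$. Since $\pi_0(g_\dagger)\le w$, we also get $2\alpha'\le w[1+O(\epsilon)]$. Therefore
\begin{equation}
\pi(e)\le e_0-\tfrac32\alpha' .
\label{below}
\end{equation}
Finally, $w\to0$ as $m\to\infty$, so $\theta\to e_0$. This completes the proof of Eq.~(\ref{windows}).

\section{Large volumes on an arbitrary network}
\label{app:lna}

\subsection{Deterministic limit}

Let $x_i=1/2+u_i$ and $y_i=1/2+v_i$ be the concentrations in a steady state. The function $F(z)=f^{-1}(1/2+z)$ is odd and has slope at least $4$. The steady state equations are
\[
F(u_i)=-rv_i-D[L(u-v)]_i,\qquad F(v_i)=ru_i-D[L(u-v)]_i .
\]
Write $F(u_i)-F(v_i)=k_i(u_i-v_i)$ and $F(u_i)+F(v_i)=k_i'(u_i+v_i)$, with $k_i,k_i'\ge4$. The difference of the two equations gives $u_i+v_i=-k_i(u_i-v_i)/r$. Their sum then becomes
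\[
2D[L(u-v)]_i=(r+k_ik_i'/r)(u_i-v_i).
\]
Multiplying by $u_i-v_i$ and summing, we find $2D\mu\|u-v\|^2\ge(r+16/r)\|u-v\|^2$. For $D<D_c$ this forces $u=v$, and hence $u=v=0$.

\subsection{Linear noise approximation}

Set $a=r/4$ and $B=DL/4$. The fluctuations $\xi=(\xi_X,\xi_Y)$, in units of $\sqrt V$ individuals, obey $\dot\xi=(M-I)\xi$ plus white noise of unit intensity~\cite{zankoc}, where
\[
M=\begin{pmatrix}-B&B-a\\ a-B&B\end{pmatrix},\qquad M^2=2aB-a^2 .
\]
All blocks are functions of $L$ and can be treated as numbers. Note that $1+a^2-2aB=(1+a^2)(I-qL/\mu)$.

The combinations $\xi_\mp=\xi_X\mp\xi_Y$ have drifts $-\xi_--a\xi_+$ and $-\xi_+-(2B-a)\xi_-$, and independent noises of intensity $2$. Their stationary covariances satisfy
\[
\Sigma_{--}=1-a\Sigma_{+-},\qquad \Sigma_{++}=1-(2B-a)\Sigma_{+-},\qquad 2\Sigma_{+-}=-a\Sigma_{++}-(2B-a)\Sigma_{--}.
\]
Solving gives $2\Sigma_{--}=1+(1+a^2)/(1+a^2-2aB)$, which is Eq.~(\ref{lnacov}). On a bipartite network, the matrix with entries $(-1)^{d_{ij}}L_{ij}$ is nonnegative and irreducible. The sign rule follows by expanding in powers of $L$.

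Since $(I-M)^{-1}=(I+M)/(1+a^2-2aB)$, the zero frequency spectral matrices are
\[
P_{XX,\,YY}(0)=\frac{(1\mp B)^2+(a-B)^2}{(1+a^2)^2}\sum_{k\ge0}(k+1)\Big(\frac{qL}\mu\Big)^k .
\]
For $a\ge4$ the spectrum of $B$ lies in $[0,a]$. There the numerator lies in $[(a-1)^2/2,\,1+a^2]$ for $X$, and in $[(1+a)^2/2,\,(1+a)^2]$ for $Y$. In both cases the upper bound is less than four times the lower. The series is at least $I$, which bounds the diagonal entries from below. Terms with $k+2<d_{ij}$ do not contribute to the entry $(i,j)$. The coherence $P_{ij}/\sqrt{P_{ii}P_{jj}}$ is therefore at most $4\sum_{k\ge d_{ij}-2}(k+1)q^k$ in modulus, and Eq.~(\ref{lnacoh}) follows.

\section{Exact dynamics on an expander}
\label{app:net}

We now fix $V$ and a large $m$, put $N=\Omega/2$, and work with the stationary process. The small parameters are $|\beta-\beta_m|$, $1/r$, $\lambda$ and $1/N$. A quantity is called negligible if it tends to zero with them.

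For a random variable $W$, we write $W\lesssim w$ if for every $\delta>0$ there is $c>0$ such that $\mathrm{Prob}(W>w+\delta)\le\exp(-cN)$ once the small parameters are small enough. The rate $c$ may depend on $\delta$, $V$ and $m$, but not on the small parameters. A property holds at almost all nodes if the fraction of exceptions is $\lesssim0$.

We write $\rho(g)$ for the average of $g(n_i)$ over one side. Every estimate below holds for both sides. The Poisson bound, Chernoff's inequality and Eq.~(\ref{far}) give
\begin{equation}
\rho(|n|)\lesssim2V,\qquad \rho\big((1+|n|)\mathbf 1\{|n|\ge2m\}\big)\lesssim\alpha/m^2 .
\label{tails}
\end{equation}

\subsection{Averages over one side}

We first show that nodes see the mean of the opposite side. For every $\delta>0$, if $\lambda$ is small enough, then
\begin{equation}
\frac1N\sum_{i\in\text{side }1}|h_i-E_2|\le\delta\quad\text{and}\quad\frac1N\sum_{i\in\text{side }2}|h_i-E_1|\le\delta
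\label{expansion}
\end{equation}
with probability at least $1-\exp(-N)$. It will matter that this rate does not depend on $\delta$.

Split each $e_j$ according to whether $|n_j|\le R$. By the spectral bound and the Cauchy-Schwarz inequality, the bounded part contributes at most $\lambda R$. The rest contributes at most $2\rho(|n|\mathbf 1\{|n|>R\})$. Choose $R$ so large that $\langle\exp(12P\mathbf 1\{P>R\}/\delta)\rangle\le\exp(1)$, with $P$ as in Eq.~(\ref{far}). By Chernoff's inequality, the rest then exceeds $\delta/2$ with probability at most $\exp(-2N)$ on each side. Taking $\lambda\le\delta/(2R)$ proves Eq.~(\ref{expansion}).

Let $\Delta_{Z_i}$ be the true birth rate of species $Z$ at node $i$, minus $b_Z(n_i)$. Dynkin's formula on a fixed interval $[0,\tau]$ gives
\begin{equation}
\rho(g)\big|_\tau=\rho(\mathrm e^{\tau Q}g)\big|_0+\int_0^\tau\frac1N\sum_{i,Z}\Delta_{Z_i}(t)\,\big[\nabla_Z\mathrm e^{(\tau-t)Q}g\big](n_i(t))\,dt+\mathcal M ,
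\label{dynkin}
\end{equation}
where $i$ runs over the side considered. The martingale term has jumps of size at most $J=2V/N$. By the Poisson bound and Jensen's inequality, its predictable variance is at most $v=C\tau/N$, except with probability $\exp(-N)$. Bernstein's inequality for martingales~\cite{geer} states that $|\mathcal M|\ge x$ and variance at most $v$ occur together with probability at most $2\exp[-x^2/(2v+2Jx)]$. Hence $|\mathcal M|\lesssim0$.

By Eqs.~(\ref{harris}) and~(\ref{tails}), the first term of Eq.~(\ref{dynkin}) is as close to $\pi(g)$ as we wish when $\tau$ is large. Relations $\lesssim$ may be used under the time integral. Indeed, by stationarity and Markov's inequality, they fail only on an arbitrarily small set of times, except with exponentially small probability, and the integrand is bounded.

We obtain the following rule. Suppose that, at almost all nodes, $\Delta_{Z_i}$ is negligible unless $n_i$ is far or $(Z,n_i)$ belongs to a given finite set $\mathcal K$. Suppose also that $V\rho(\mathbf 1_n)\lesssim p(n)$ for the states in $\mathcal K$. Then
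\begin{equation}
|\rho(g)-\pi(g)|\lesssim\sum_{(Z,n)\in\mathcal K}p(n)\,K_Zg(n)+O(\alpha/m^2).
\label{rule}
\end{equation}

Finally, let $I_1$ be the average over side $1$ of the true $X$ birth rate minus the true $Y$ birth rate. The drift of $E_1$ is exactly $I_1-E_1$. Thus $E_1(\tau)=\mathrm e^{-\tau}E_1(0)+\int_0^\tau\mathrm e^{t-\tau}I_1\,dt$, plus a martingale term of the same kind as before. Any bound $\pm I_1\lesssim w$ therefore implies $\pm E_1\lesssim w$, and likewise on side $2$.

\subsection{Reduction to a toggle switch}

Since $|I_{1,2}|\le V$, Eq.~(\ref{expansion}) shows that $|h_i|\le V+1$ at almost all nodes. For such $h$, for $\beta=\beta_m$ and for $|n|<2m$, Eq.~(\ref{inputs}) gives
\begin{equation}
\begin{aligned}
s_x>0&\iff n_Y<\ell,\ \text{or}\ n_Y=\ell\ \text{and}\ n_X<m+\theta+h,\\
s_y>0&\iff n_X>\ell,\ \text{or}\ n_X=\ell\ \text{and}\ n_Y>m+\theta-h .
\end{aligned}
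\label{signs}
\end{equation}
Indeed, for $n_Y<\ell$ the bracket in $s_x$ is at least $1+\nu-\beta_m(2m+V+1)=1-\nu+O(1/m)$. For $n_Y>\ell$ it is at most $-(1-\nu)+O(1/m)$. For $n_Y=\ell$ it equals $\beta_m(m+\theta+h-n_X)$. The input $s_y$ is treated in the same way. Wherever a bracket stays away from zero, $f$ differs negligibly from a step function. We now shrink the set $\mathcal K$ in three stages.

First, by Eq.~(\ref{signs}), we may take all states with $m/2\le|n|<2m$. Their frequency is superexponentially small in $m$, by the Poisson bound. Equation~(\ref{rule}) then shows that $|I_{1,2}-\theta|$, and hence $|E_{1,2}-\theta|$, are $\lesssim$ a quantity that vanishes as $m\to\infty$. Recall that $\theta\to e_0$. At almost all nodes we thus have $|h_i-\theta|\le1/2$, and $\theta+h_i$ lies in a fixed compact subset of $(\lceil2e_0\rceil-1,\lceil2e_0\rceil+1)$. Only two gates then remain in Eq.~(\ref{signs}). One adds $Y$ births at $n^*$ and is open for $h>\theta$. The other adds $X$ births at $n^\dagger$ and is open for $\theta+h>\lceil2e_0\rceil$.

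Second, let $\mathcal K$ consist of these two gates. Let $p_*$ and $p_\dagger$ be the smallest numbers such that $\rho(g_*)\lesssim p_*$ and $\rho(g_\dagger)\lesssim p_\dagger$ on both sides. Equations~(\ref{kernel}) and~(\ref{rule}) give
\[
|\rho(g)-\pi(g)|\lesssim O(\epsilon)(p_*+p_\dagger+\alpha).
\]
Taking $g=g_*$ and $g=g_\dagger$ shows that $p_*+p_\dagger=O(\alpha+\alpha')$. The gate at $n^*$ can only lower $I_{1,2}$, so $I_{1,2}\lesssim\pi(e)+2\alpha'+O(\epsilon)(\alpha+\alpha')$. With Eq.~(\ref{below}),
\[
\theta+E_{1,2}\lesssim2e_0-(\alpha+\alpha')[1-O(\epsilon)]\le2e_0-\alpha/2 .
\]
The gate at $n^\dagger$ is therefore closed at almost all nodes.

Third, repeat the argument with the gate at $n^*$ alone. Now $p_*=O(\alpha)$, and $I_{1,2}$ lies between $\pi(e)-2\alpha$ and $\pi(e)$ up to $O(\epsilon\alpha)$. Thus
\begin{equation}
|\rho(g)-\pi(g)|\lesssim O(\epsilon\alpha),\qquad|\zeta_{1,2}|\lesssim1+O(\epsilon).
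\label{final}
\end{equation}

Let $\eta\in(0,\epsilon]$, to be chosen later. Let $G$ be the event on which Eqs.~(\ref{tails}) and~(\ref{final}) hold within a tolerance $\epsilon\alpha$, and Eq.~(\ref{expansion}) holds with $\delta=\eta\epsilon\alpha^2$. Once the small parameters are small enough,
\begin{equation}
\mathrm{Prob}(G^c)\le\exp(-c_0N),\qquad\text{with $c_0>0$ independent of $\eta$}.
\label{good}
\end{equation}
On $G$, all but a fraction $2\epsilon\alpha$ of side $1$ has $|h_i-E_2|\le\eta\alpha/2$. For these nodes the gate at $n^\dagger$ is closed, because $\theta+h_i\le2\pi(e)-\alpha/2$. If $|\zeta_2|\ge\eta$, their gate at $n^*$ is set by the sign of $\zeta_2$. Let $\mathcal L$ be the generator of the whole network. Since $\mathcal L\zeta_1=(I_1-E_1)/\alpha$, we obtain on $G$
\begin{equation}
\mathcal L\zeta_1=-\zeta_1-F_1+O(\epsilon),\qquad|F_1|\le1,\qquad F_1=\mathrm{sgn}\,\zeta_2\ \text{ if }|\zeta_2|\ge\eta ,
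\label{drift}
\end{equation}
and the same with the sides exchanged. This is the precise form of Eq.~(\ref{toggle}).

Each transition changes one of $\zeta_1,\zeta_2$ by $\pm1/(N\alpha)$. On $G$ the total rate is at most $CN$, and each of these four moves has rate at least $\alpha N$. Indeed, inhibitor deaths at $n^*$ alone give each upward move a rate of at least $m\alpha N/V$. By Eq.~(\ref{drift}), the downward rate differs from the upward rate by at most $3\alpha N$.

\subsection{The stationary distribution}

It remains to exclude that the process is trapped near the axes, where $F_{1,2}$ are not controlled. Set $\zeta_\pm=(\zeta_1\pm\zeta_2)/2$ and
\[
\Psi=|\zeta_-|-\sqrt{\zeta_+^2+\eta^2}.
\]
The quantity $|\zeta_-|-|\zeta_+|$ lies in $[\Psi,\Psi+\eta]$. It equals $\min(|\zeta_1|,|\zeta_2|)$ when $\zeta_1$ and $\zeta_2$ have opposite signs, and minus this minimum otherwise.

At a given state, let $\tilde\Psi$ be $\Psi$ with $|\zeta_-|$ replaced by $s\zeta_-$, where $s$ is the current sign of $\zeta_-$ (either sign if $\zeta_-=0$). Then $\tilde\Psi$ is smooth and $\tilde\Psi\le\Psi$, with equality at that state. Put $y=\zeta_+/\sqrt{\zeta_+^2+\eta^2}$. Since $y\zeta_+\ge\sqrt{\zeta_+^2+\eta^2}-\eta$, Eq.~(\ref{drift}) gives on $G$, for large $N$,
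\[
\mathcal L\tilde\Psi\ge-\Psi-s\,\frac{F_1-F_2}2+y\,\frac{F_1+F_2}2-O(\epsilon).
\]
If $\Psi>\eta$, both $|\zeta_1|$ and $|\zeta_2|$ exceed $\eta$ and the signs are opposite, so the two middle terms sum to $1$. If $\Psi<-2\eta$, both exceed $\eta$ and the signs agree, so the sum is $|y|\ge1/\sqrt2$. In all cases the sum is at least $-1$. There is therefore $z_0=1-O(\epsilon)$ such that, on $G\cap\{\Psi\le z_0\}$, we have $\mathcal L\tilde\Psi\ge3\epsilon$ outside the strip $-2\eta\le\Psi\le\eta$.

Inside the strip we use the fluctuations. Let $W_k$ be the rates of the four moves, and $J_k$ the corresponding increments of $\tilde\Psi$. Define
\[
H(u)=\sum_{k=1}^4W_k\int_0^{J_k}\mathrm e^{Nux}\,dx .
\]
This function is nondecreasing, and $H(0)=\mathcal L\tilde\Psi$. The two partial derivatives of $\tilde\Psi$ with respect to $\zeta_1,\zeta_2$ have moduli that sum to one. Hence $|J_k|\le1/(N\alpha)$, and for large $N$ some move has $J_k\ge1/(3N\alpha)$. On $G$, for $u>0$, it follows that
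\[
H(u)\ge\frac{\alpha\,(\mathrm e^{u/3\alpha}-1)-C}u,\qquad H(-u)\ge H(0)-\frac{Cu}{\alpha^2}\,\mathrm e^{u/\alpha}.
\]
Choose $u_1>0$ such that $H(u_1)\ge1$, and $u_2\in(0,c_0/8]$ such that $H(-u_2)\ge H(0)-\epsilon$. Neither choice depends on $\eta$. Now fix $\eta$ so small that $5\eta u_1\le u_2/4$.

Let $U$ be a smooth function with the following shape. It vanishes below $-3\eta$. Its slope rises to $u_1$ on $[-3\eta,-2\eta]$, equals $u_1$ on the strip, decreases to $-u_2$ on $[\eta,2\eta]$, and stays at $-u_2$ afterwards. Put $z_1=z_0-\epsilon$. Then $U\le u_2/4$ everywhere, and $U\ge U(z_1)\ge-u_2$ on $(-\infty,z_1]$.

The function $\Phi(z)=\int_0^z\mathrm e^{NU(x)}dx$ is increasing. On $G\cap\{\Psi\le z_0\}$, for large $N$, we therefore have
\[
\mathcal L\Phi(\Psi)\ge\mathcal L\Phi(\tilde\Psi)\ge\mathrm e^{NU(\Psi)}\big[H(U'(\Psi))-C_m/N\big]\ge\epsilon\,\mathrm e^{NU(\Psi)},
\]
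where $C_m$ denotes constants that depend on $V$ and $m$. On $G\cap\{\Psi>z_0\}$ we have $|\mathcal L\Phi(\Psi)|\le C_m\mathrm e^{NU(z_0)}$. On $G^c$ we use $U\le u_2/4$, the Poisson bound on the total rate, the Cauchy-Schwarz inequality and Eq.~(\ref{good}). Stationarity gives $\langle\mathcal L\Phi(\Psi)\rangle=0$, and so
\[
\epsilon\,\mathrm e^{NU(z_1)}\,\mathrm{Prob}(G,\ \Psi\le z_1)\le C_m\mathrm e^{NU(z_0)}+C_m\mathrm e^{N(u_2/4-c_0/2)} .
\]
Since $U(z_0)-U(z_1)=-\epsilon u_2$ and $5u_2/4<c_0/2$, the probability of $\Psi\le z_1$ is exponentially small in $N$.

Combine this with Eq.~(\ref{final}). Outside a set $\mathcal B$ of exponentially small probability, $(\zeta_1,\zeta_2)$ is within $O(\epsilon)$ of $(1,-1)$ or of $(-1,1)$. The stationary flux into $\mathcal B$ equals the flux out of it, which is at most $CN\,\mathrm{Prob}(\mathcal B)^{1/2}$. For small $c$, the process therefore avoids $\mathcal B$ up to time $\exp(c\Omega)$, with probability at least $1-\exp(-c\Omega)$. Its jumps are too small to pass between the two regions without entering $\mathcal B$. This proves (i), with $S=\mathrm{sgn}\,\zeta_-(0)$.

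\subsection{Correlations between nodes}

Let the network be vertex-transitive. Put $\sigma_i=1$ on side $1$ and $\sigma_i=-1$ on side $2$, so that $\sigma_i\sigma_j=(-1)^{d_{ij}}$. The stationary state is unique, hence invariant under automorphisms, and some automorphism exchanges the sides. Thus $\langle S\rangle=\langle\zeta_-\rangle=0$. The left side of Eq.~(\ref{lro}) does not depend on $i$, and its average over $i$ is $\alpha^2\langle\zeta_-^2\rangle$. The fourth moment of $\zeta_-$ is bounded uniformly in $N$, so (ii) follows from (i).

Let $\chi_i=(1-\sigma_iS)/2$, which indicates whether the gate of node $i$ is open. By transitivity, the probability that a given node is exceptional equals the expected fraction of exceptional nodes. From (i) and Eqs.~(\ref{expansion}) and~(\ref{signs}), we then have
\[
\Delta_{X_i}=R_X,\qquad\Delta_{Y_i}=\chi_i\,g_*(n_i)+R_Y .
\]
The remainders are bounded. Away from far states they are negligible in mean square, uniformly for $t\le\exp(c\Omega)$.

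Apply Dynkin's formula to $\phi_g(n_i)$ and to $n_{Z_i}$ on $[0,T]$, and divide by $T$. The boundary and martingale terms have root mean square $O(T^{-1/2})$. The contribution of far states is bounded by $C$ times the time average of $(1+|n|)\mathbf 1\{|n|\ge2m\}$ along the dominating process. By the ergodic theorem and Eq.~(\ref{far}), its root mean square is $O(\alpha/m^2)$ for large $T$. For $T\ge T_m$, up to errors of root mean square $O(\alpha/m^2)$, the time averages at node $i$ thus satisfy
\[
\overline g=\pi(g)+\chi_i\,\nabla_Y\phi_g(n^*)\,\overline{g_*},\qquad
\overline{n_{X_i}}=\overline{b_X},\qquad
\overline{n_{Y_i}}=\overline{b_Y}+\chi_i\,\overline{g_*}.
\]
Taking $g=g_*$ and using Eq.~(\ref{kernel}), we get $\overline{g_*}=2\alpha+O(\epsilon\alpha)$. Taking $g=b_Y$ with Eq.~(\ref{kernel}), and $g=b_X$ with Eq.~(\ref{xresp}), we find
\[
\overline{n_{Y_i}}=\pi(n_Y)+\alpha\,[1-\sigma_iS+O(\epsilon)],\qquad
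\overline{n_{X_i}}=\pi(n_X)-\frac{\alpha\,\pi(n_X)}m\,[1-\sigma_iS+O(\epsilon)],
\]
with errors measured in root mean square. The same variable $S$ appears at every node. It has mean zero and variance exponentially close to one. This proves (iii).

\subsection{Explicit networks and the infinite tree}

For every prime $p\equiv1\pmod4$, Lubotzky, Phillips and Sarnak~\cite{lps} constructed infinitely many connected bipartite Cayley graphs of degree $\kappa=p+1$, with $\lambda\le2\sqrt p/(p+1)$ and girth tending to infinity. Cayley graphs are vertex-transitive. Fix $D>0$. By the prime number theorem for arithmetic progressions, for all large $r$ there is such a prime with $|D\kappa/r-\beta_m|<\delta_m$ and $\lambda<\delta_m$. Statements (i)--(iii) then hold on all large graphs of the family, with $V$, $r$, $D$ and $\kappa$ fixed.

Root these graphs on side $1$. They converge locally to the $\kappa$-regular tree. The stationary laws conditioned on $S=1$ and on $S=-1$ are tight, by the Poisson bound. By (i), each is invariant over any fixed time up to an exponentially small error in total variation. Birth rates are bounded and depend only on neighbors. Over a fixed time, a node is therefore influenced from beyond distance $R$ with a probability that vanishes as $R\to\infty$, uniformly in the graph and the initial state. Subsequential limits of the two conditioned laws are thus stationary on the tree. They are distinct, because the mean imbalance at the root is $\theta\pm\alpha[1+O(\epsilon)]$.

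\end{document}
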